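\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Real flow roots beyond six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacobsen and Salas conjectured that the flow polynomial of every bridgeless graph is positive on $[6,\infty)$, which would be a real-variable version of Seymour's six-flow theorem. This work disproves the conjecture. For every non-integer $q$ between $2$ and $4+2\sqrt2\approx6.828$, some cubic graph has a negative flow polynomial at $q$, and the real flow roots are dense in this whole interval. The proof rests on a Widom-type formula with two exponential terms for the mean flow polynomial of a random cubic graph. One term alternates in sign and is switched off exactly at the integers. It dominates the other one up to $4+2\sqrt2$.
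\end{abstract}

\section{Overview}
\label{sec-Overview}

The subject of this paper is the location of the real zeros of the flow polynomial
\begin{equation}
\label{eq-FlowDef}
F(G,q)\;=\;\sum_{A\subset E}(-1)^{|E\setminus A|}\,q^{|A|-|V|+c(A)}
\end{equation}
of a finite graph $G=(V,E)$. Loops and multiple edges are allowed, and $c(A)$ is the number of components of $(V,A)$. For a positive integer $q$, the value $F(G,q)$ counts the nowhere-zero $\ZM_q$-flows on $G$. The polynomial vanishes identically if $G$ has a bridge. Otherwise it is monic and its zeros are called flow roots. It is useful to distinguish four parts of the real axis:

\begin{itemize}
\item[(a)] $q\leq\frac{32}{27}$, where the only flow root is $1$.
\item[(b)] $\frac{32}{27}<q\leq4$, where planar graphs supply many flow roots.
\item[(c)] $4<q<6$, where all known flow roots come from non-planar graphs.
\item[(d)] $q\geq6$, where every integer value $F(G,q)$ of a bridgeless graph is positive by Seymour's theorem \cite{Sey}.
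\end{itemize}

Case (a) is due to Wakelin, see the survey \cite{Jac}. In case (b), planar duality turns flow roots into chromatic roots. These are dense in $[\frac{32}{27},3]$ by Thomassen \cite{Tho}, and in $[3,4]$ up to a short interval by Perrett and Thomassen \cite{PT}. For plane triangulations they accumulate at $4$ \cite{Roy} and, as recently shown by Mactabi \cite{Mac}, at every non-integer Beraha number.

Welsh conjectured that there are no flow roots above $4$, see \cite{Jac}. Haggard, Pearce and Royle \cite{HPR} found a counterexample and proposed the bound $5$ instead. This was refuted by Jacobsen and Salas \cite{JS1}, whose computer-assisted study of generalized Petersen graphs gives flow roots accumulating at $5$ and at $5.235\ldots$. The latter is the largest value in the literature known to me. They then conjectured that case (d) is free of roots:
\begin{equation}
\label{eq-Conj}
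F(G,q)\;>\;0\qquad\mbox{for all bridgeless }G\mbox{ and all real }q\geq6\;.
\end{equation}
This would extend the six-flow theorem in the way that the theorem of Birkhoff and Lewis \cite{BL} extends the five-colour theorem. The first main result shows that \eqref{eq-Conj} is false. Set
$$
q_*\;=\;4+2\sqrt2\;=\;6.828\ldots\;.
$$

\begin{theorem}
\label{theo-Negative}
For every non-integer $q\in(2,q_*)$ there is a simple, cyclically $4$-edge-connected cubic graph $G$ with $F(G,q)<0$. In particular, such graphs have real flow roots larger than any given number below $q_*$, and they have flow roots in $(6,6+\epsilon)$ for every $\epsilon>0$.
\end{theorem}

The second main result covers all of case (c) and a part of case (d).

\begin{theorem}
\label{theo-Dense}
The real flow roots of bridgeless graphs are dense in $[2,q_*]$. Together with {\rm \cite{Tho}}, they are therefore dense in $[\frac{32}{27},q_*]$.
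\end{theorem}

Both results come from an average over cubic graphs. Take $2k$ labelled vertices with three labelled half-edges each. Every one of the $(6k-1)!!$ pairings $P$ of the half-edges defines a cubic graph $G_P$. Set
\begin{equation}
\label{eq-Mean}
F_k(q)\;=\;\frac1{(6k-1)!!}\sum_PF(G_P,q)\;,
\qquad\qquad
\rho(q)\;=\;\frac{(q-2)^2}{q-1}\;.
\end{equation}
Further let $a_1=-2.338\ldots$ be the largest zero of the Airy function.

\begin{theorem}
\label{theo-Widom}
For every real $q>2$ and $k\geq1$,
\begin{equation}
\label{eq-Widom}
F_k(q)\;=\;(-4)^k\,\alpha_k(q)\;+\;\rho(q)^k\,\beta_k(q)\;,
\end{equation}
where the real coefficients, given explicitly in \eqref{eq-AlphaBeta}, have the following properties.
\begin{itemize}
\item[{\rm (i)}] If $q$ is an integer, then $\alpha_k(q)=0$ for all $k$.
\item[{\rm (ii)}] If $q$ is not an integer, there is a constant $K(q)>0$ such that, as $k\to\infty$,
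$$
\alpha_k(q)\;\sim\;-\,K(q)\,\sin(\pi q)\;k^{-\frac{q+3}6}\,\exp\big(a_1(3q^2k)^{\frac13}\big)\;.
$$
\item[{\rm (iii)}] $\lim_{k\to\infty}\beta_k(q)=q\,(1-\frac2q)^{\frac{q-2}2}$.
\end{itemize}
\end{theorem}

For $q>2$ one has $\rho(q)<4$ exactly if $q<q_*$, which explains the threshold. The following remarks describe the context of the method and the scope of the results.

\begin{remark}
\label{rem-Scheme}
{\rm
Formula \eqref{eq-Widom} resembles one in the work of Koekenbier and Schulz-Baldes \cite{KS} on locally perturbed block Toeplitz matrices. Extending Widom's formula \cite{Wid}, they write the characteristic polynomial as a sum of exponentials with coefficient functions, and observe that a drop in the rank of a boundary coupling removes terms from this sum. The largest surviving term then governs the zeros. Ties between two terms give the continuous limit spectrum, and zeros of the leading coefficient give outliers.

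Here the rank drop happens at the integers. As explained in Section~\ref{sec-Illustration}, $F_k$ is generated by a recursion which is asymptotically a perturbed tridiagonal Toeplitz matrix. For integer $q$ one of its couplings vanishes and cuts off the Toeplitz part, which is responsible for the term $(-4)^k$. Counting flows therefore never detects this term. By Theorem~\ref{theo-Widom}, the polynomials $F_k$ have real zeros tending to the outliers $3,4,5,6$ and, for even $k$, to the tie $q_*$. The proof of Theorem~\ref{theo-Dense} also compares two exponentials, with a graph from Theorem~\ref{theo-Negative} as the local perturbation of a ring. No theorem of \cite{KS} is needed as an input.
}\hfill$\diamond$
\end{remark}

\begin{remark}
{\rm
Several ingredients are classical. For graph polynomials, the analysis of competing exponentials goes back to Beraha, Kahane and Weiss \cite{BKW}. The cancellation of leading terms at integer $q$ was observed for generalized Petersen graphs in \cite{JS1,JS2}. The Gaussian model in Section~\ref{sec-Integer} is the zero-dimensional cubic field theory of the Potts model \cite{ZW}, whose large orders were studied non-rigorously in \cite{HRW} with a view to percolation. Its moments are, up to normalization, those of the skewness of a normal sample of size $q$ \cite{Fis}. Recovering the coefficients of a divergent series from a dispersion relation is the method of Bender and Wu \cite{BW}, and Airy integrals are familiar from the enumeration of connected graphs \cite{FSS}. Passing from one negative value to a dense set of roots follows the pattern of \cite{Tho,PT}. What I believe to be new is the rigorous formula \eqref{eq-Widom} for non-integer $q$ and its consequences for flow roots.
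}\hfill$\diamond$
\end{remark}

\begin{remark}
{\rm
Theorem~\ref{theo-Dense} extends to the Tutte polynomial $T$. Replace $-1$ by $x-1$ in \eqref{eq-FlowDef}. The result equals $T(G;x,1+\frac q{x-1})$ up to a power of $x-1$, and for integer $q$ it counts all flows with a weight $x$ for each edge of flow zero. Subdividing every edge into $\ell$ edges replaces $x$ by $x^\ell$. The roots in Section~\ref{sec-Proofs} arise from sign changes, which hence persist for fixed $|x|<1$ and large $\ell$. Thus for every $x\in(-1,1)$, the zeros in $q$ of these evaluations are dense in $[2,q_*]$. This reaches into the region $q>4$ connected with flow polynomials that was left open by Ok and Perrett \cite{OP}.
}\hfill$\diamond$
\end{remark}

\begin{remark}
{\rm
The proof of Theorem~\ref{theo-Negative} does not exhibit a graph. The leading terms in Theorem~\ref{theo-Widom} suggest that $F_k$ first becomes negative above $6$ for graphs with roughly a thousand vertices. For $q\geq q_*$, the theorem gives $F_k(q)>0$ for large $k$, so the threshold is sharp for the average. Whether $q_*$ is the supremum of all real flow roots is not decided here. Nothing is claimed about the five-flow conjecture.
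}\hfill$\diamond$
\end{remark}

\section{Illustration of the main result}
\label{sec-Illustration}

This section offers some checks and explains the two terms in \eqref{eq-Widom}. It is not used in the proofs. Listing the bridgeless cubic graphs on two and four vertices gives
$$
F_1(q)\;=\;\tfrac25\,(q-1)(q-2)\;,\qquad
F_2(q)\;=\;\tfrac4{385}\,(q-1)(q-2)(q^2+27q-70)\;.
$$
Slightly above $q=2$ these already have the sign $(-1)^{k+1}\sin(\pi q)$ predicted for large $k$. For $q=3$, formula \eqref{eq-Wick} below yields $F_k(3)=(3k)!\binom{2k}k/(6k-1)!!$. Hence $2^kF_k(3)$ takes the values $1.60,\,1.66,\,1.68,\ldots$ and tends to $\sqrt3$, in agreement with (i) and (iii).

To see the Toeplitz structure, let $q$ be an integer and let $X$ be the Gaussian vector of Section~\ref{sec-Integer}. Write $e_j$ for its elementary symmetric polynomials and $p_3=\sum_iX_i^3$, and set $m_{j,n}=\EM[e_jp_3^n]/(3^nn!)$. Then $m_{1,n}=0$, and $m_{0,2k}$ is a positive multiple of $F_k(q)$. Gaussian integration by parts gives, for $j\geq2$,
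$$
j\,m_{j,n}\;=\;-(j+1)\,m_{j+1,n-1}\,-\,\frac{q-j+1}q\Big((q+j+3n-5)\,m_{j-1,n-1}+(q-j+2)\,m_{j-2,n}\Big)\;.
$$
This identity extends rationally in $q$. For $n\gg j$ the last term is of lower order. After a diagonal rescaling, the step from $n-1$ to $n$ is then given by $i$ times the matrix
$$
J(q)\;=\;
\begin{pmatrix}
0&1-\frac q2&&\\
1&0&1-\frac q3&\\
&1&0&\ddots\\
&&\ddots&\ddots
\end{pmatrix}\;.
$$
One therefore expects $F_k$ to grow like $(-J(q)^2)^k$. The matrix $J(q)$ is a non-hermitian compact perturbation of the Toeplitz matrix with symbol $z+z^{-1}$. Its essential spectrum $[-2,2]$ accounts for the rate $-4$. If $q$ is an integer, the coupling $1-\frac qq$ vanishes and only the first block, of size $q-1$, contributes. For $q=3,4,5$ the largest eigenvalue of $-J(q)^2$ on this block is $\frac12,\frac43,\frac94$, which is $\rho(q)$.

This picture does not show that the Toeplitz part enters with a non-zero coefficient when $q$ is not an integer. The next sections establish this by an exact solution in terms of Airy functions.

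\section{Case of integer $q$}
\label{sec-Integer}

The required facts on the Airy functions are collected in Appendix~\ref{sec-Airy}. Let $q>2$ be real. Constants $C,c>0$ and implied constants may depend on $q$. The function $\Ai$ has no zero in $\CM\setminus(-\infty,a_1]$. Let $\Ai^q$ be the holomorphic branch on this domain which is positive on $(a_1,\infty)$. On the cut, $\Ai^q$ always denotes the boundary value from above, so that it is continuous on the closed upper half-plane. Define
\begin{equation}
\label{eq-PhiDef}
\Phi(\tau)\;=\;\int_\RM e^{q\tau\zeta}\,\Ai(\zeta)^q\,d\zeta\;,\qquad\Re\tau>0\;.
\end{equation}
By \eqref{eq-AiBound} this function is holomorphic. For $s\neq0$ with $0\leq\arg s\leq\pi$, set
\begin{equation}
\label{eq-PsiDef}
\Psi(s)\;=\;q^{\frac12}\,(4\pi\tau)^{\frac{q-1}2}\,e^{-s}\,\Phi(\tau)\;,
\qquad\tau=\Big(\frac{3s}q\Big)^{\frac13}\;,\quad0\leq\arg\tau\leq\frac\pi3\;.
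\end{equation}
In this sector $\Phi(\tau)=\Oo(|\tau|^{-1})$ as $\tau\to0$. Hence $\Psi(s)=\Oo(|s|^{-1/6})$ as $s\to0$. Finally, with $u_k$ as in \eqref{eq-uk}, introduce
\begin{equation}
\label{eq-ck}
c_k(q)\;=\;(-1)^k\,\frac{(6k-1)!!}{216^k\,(2k)!}\,F_k(q)\;=\;(-1)^k\,2^{-k}\,u_k\,F_k(q)\;,\qquad c_0(q)=1\;.
\end{equation}

\begin{proposition}
\label{prop-Integer}
If $q\geq3$ is an integer, then $\Psi(s)$ has the asymptotic expansion $\sum_{k\geq0}c_k(q)s^{-k}$ as $s\to+\infty$.
\end{proposition}

\noindent{\bf Proof.} Let $X$ be a standard Gaussian vector in the hyperplane $\sum_ix_i=0$ of $\RM^q$, so that $\EM[X_iX_j]=\delta_{i,j}-\frac1q$. Put $Y=\sqrt q\,\sum_iX_i^3$. Expanding the product shows that \eqref{eq-FlowDef} can be written as
$$
F(G,q)\;=\;q^{-|V|}\sum_{\kappa:V\to\{1,\ldots,q\}}\;\prod_{uv\in E}\big(q\,\delta_{\kappa(u),\kappa(v)}-1\big)\;.
$$
Each $G_P$ has $2k$ vertices and $3k$ edges. Wick's formula therefore gives
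\begin{equation}
\label{eq-Wick}
\EM[Y^{2k}]\;=\;q^k\sum_Pq^{-3k}\,q^{2k}\,F(G_P,q)\;=\;(6k-1)!!\;F_k(q)\;.
\end{equation}
Now let $\tau>0$. The Schwartz function $e^{\tau\zeta}\Ai(\zeta)$ has the Fourier transform $e^{(\tau+ix)^3/3}$ by \eqref{eq-Laplace}. The integral of its $q$th power is a $q$-fold convolution evaluated at $0$. With $x_q=-x_1-\ldots-x_{q-1}$, this reads
$$
\Phi(\tau)\;=\;(2\pi)^{1-q}\,e^{q\tau^3/3}\int_{\RM^{q-1}}\exp\Big(-\tau\sum_{i=1}^qx_i^2-\frac i3\sum_{i=1}^qx_i^3\Big)\,dx_1\cdots dx_{q-1}\;.
$$
The Gaussian factor has total mass $q^{-1/2}(\pi/\tau)^{(q-1)/2}$, and after normalization it is the law of $X/\sqrt{2\tau}$. As $Y$ is symmetric, it follows that
$$
\Psi(s)\;=\;\EM\Big[\cos\frac Y{\sqrt{216\,s}}\Big]\;.
$$
Taylor's formula for the cosine and \eqref{eq-Wick} conclude the proof.\hfill$\Box$

\section{Widom-type formula for real $q$}
\label{sec-Real}

The first step is to extend Proposition~\ref{prop-Integer} to real $q$ and complex $s$.

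\begin{proposition}
\label{prop-Expansion}
For every real $q>2$, the function $\Psi(s)$ has the asymptotic expansion $\sum_{k\geq0}c_k(q)s^{-k}$ as $|s|\to\infty$, uniformly for $0\leq\arg s\leq\pi$.
\end{proposition}

\noindent{\bf Proof.} Write $\tau=|\tau|e^{i\varphi}$ with $0\leq\varphi\leq\frac\pi3$, and $\zeta=w^2$ with $w$ in the closed first quadrant. By \eqref{eq-AiBound}, the integrand of \eqref{eq-PhiDef} is bounded by $Ce^{\Re g(w)}$, where
$$
g(w)\;=\;q\Big(\tau w^2-\frac23w^3\Big)\;=\;s\,-\,q\Big(\tau(w-\tau)^2+\frac23(w-\tau)^3\Big)\;.
$$
Consider the segment
$$
w\;=\;\tau+r\,e^{-i\varphi/2}\;,\qquad
-\,|\tau|\,\frac{\cos\varphi}{\cos(\varphi/2)}\;\leq\;r\;\leq\;2\,|\tau|\cos(\varphi/2)\;.
$$
It runs from a point $w_0\in i\,[0,\infty)$ to $w_1=|\tau|(1+2\cos\varphi)$, and its lower parameter bound lies in $[-|\tau|,-\frac12|\tau|]$. By Cauchy's theorem, the part $[w_0^2,w_1^2]$ of the contour in \eqref{eq-PhiDef} can be replaced by the image of this segment. On the segment,
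$$
\Re(g-s)\;=\;-\,q\,r^2\Big(|\tau|+\frac23\,r\cos\frac{3\varphi}2\Big)\;\leq\;-\,\frac q3\,|\tau|\,r^2\;.
$$
On the two remaining real half-lines, $\Re g$ decreases in the outward direction at a rate of at least $\frac q2|\tau|$ per unit of $\zeta$. Indeed, its derivative in $\zeta$ is $q|\tau|\cos\varphi$ on the left one and $q(|\tau|\cos\varphi-\sqrt\zeta)$ on the right one. Consequently everything outside $|r|\leq\frac14|\tau|$ contributes only $\Oo(e^{-c|s|})$ to $\Psi(s)$.

For $|r|\leq\frac14|\tau|$, the argument of $\zeta$ stays away from $\pi$, so \eqref{eq-AiAsymp} applies. Substitute $w=\tau(1+t/\sqrt s)$. Then $t$ is real with $|t|\leq\frac14|s|^{1/2}$, and
$$
\Psi(s)\;=\;\sqrt{\frac3\pi}\int e^{-3t^2}\,e^{-2t^3/\sqrt s}\,\Big(1+\frac t{\sqrt s}\Big)^{1-\frac q2}\,
S\Big(\frac{2s}q\Big(1+\frac t{\sqrt s}\Big)^3\Big)^q\,dt\;+\;\Oo(e^{-c|s|})\;.
$$
Expand the factors following $e^{-3t^2}$ in powers of $s^{-1/2}$. The coefficient of $s^{-m/2}$ is a real polynomial in $t$ and $q$, and in $t$ it has the parity of $m$. Since $|2t^3/\sqrt s|\leq\frac12t^2$, the remainder after this term is bounded by $|s|^{-(m+1)/2}e^{t^2/2}$ times a polynomial in $|t|$. Termwise integration thus gives a uniform expansion $\sum_k\tilde c_k(q)s^{-k}$, in which each $\tilde c_k$ is a polynomial in $q$. By Proposition~\ref{prop-Integer}, the polynomials $\tilde c_k$ and $c_k$ agree at all integers $q\geq3$. Hence they are equal.\hfill$\Box$

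\vspace{.2cm}

As a check, the integral above gives $\tilde c_1(q)=-\frac1{72}(q-1)(q-2)$, which matches \eqref{eq-ck} and the value of $F_1$ in Section~\ref{sec-Illustration}. Next set $n_k=\pi2^ku_k$, so that $n_k\sim\frac12\Gamma(k)$ by \eqref{eq-uk}.

\begin{proposition}
\label{prop-Dispersion}
For real $q>2$ and $k\geq1$, the identity \eqref{eq-Widom} holds with
\begin{equation}
\label{eq-AlphaBeta}
\alpha_k(q)=-\frac1{n_k}\int_0^\infty s^{k-1}\,\Im\Psi(s)\,ds\;,\qquad
\beta_k(q)=\frac1{n_k}\Big(\frac4{\rho(q)}\Big)^k\int_0^\infty s^{k-1}\,\Im\Psi(-s)\,ds\;.
\end{equation}
\end{proposition}

\noindent{\bf Proof.} The numbers $c_j(q)$ are real. By Proposition~\ref{prop-Expansion}, $\Im\Psi$ therefore decays faster than any power along the real axis, and both integrals converge. Integrate $s^{k-1}\Psi(s)$ around the half-annulus $\{\epsilon\leq|s|\leq R,\ \Im s\geq0\}$ and take the imaginary part. The small arc does not contribute as $\epsilon\to0$. On the large arc, insert $\Psi(s)=\sum_{j\leq k}c_j(q)s^{-j}+\Oo(R^{-k-1})$. The terms with $j<k$ have real integrals, the term $j=k$ gives $i\pi c_k(q)$, and the remainder gives $\Oo(R^{-1})$. Hence
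$$
\pi\,c_k(q)\;=\;-\int_0^\infty s^{k-1}\,\Im\Psi(s)\,ds\;+\;(-1)^k\int_0^\infty s^{k-1}\,\Im\Psi(-s)\,ds\;.
$$
By \eqref{eq-ck}, $F_k(q)=(-4)^k\pi c_k(q)/n_k$, which proves the claim.\hfill$\Box$

\vspace{.2cm}

Properties (i) to (iii) of these coefficients are proved in Section~\ref{sec-Asymptotics}. Let us first draw the consequences.

\section{Proof of Theorems~\ref{theo-Negative} and \ref{theo-Dense}}
\label{sec-Proofs}

\noindent{\bf Proof} of Theorem~\ref{theo-Negative}. Let $q\in(2,q_*)$ be a non-integer. Then $\rho(q)<4$. By Theorem~\ref{theo-Widom}, $\beta_k(q)$ is bounded and $|\alpha_k(q)|^{1/k}\to1$, so the first term in \eqref{eq-Widom} dominates. For large $k$, the sign of $F_k(q)$ is therefore that of $(-1)^{k+1}\sin(\pi q)$. In particular $F_k(q)<0$ for some $k$, and some cubic graph has a negative flow polynomial at $q$.

Let $G$ be such a graph with the least number of vertices. It is connected because $F$ is multiplicative over components. It has no bridge and hence, being cubic, no loop. For a minimal edge cut of size $2$ or $3$, one has the standard identities
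$$
F(G,q)\;=\;\frac{F(G_1,q)\,F(G_2,q)}{q-1}\qquad\mbox{and}\qquad
F(G,q)\;=\;\frac{F(G_1,q)\,F(G_2,q)}{(q-1)(q-2)}
$$
respectively (see \cite[Section 3]{Jac}). Here $G_1$ and $G_2$ arise by contracting one side of the cut, and suppressing the new vertex if it has degree $2$. They are cubic, and both are smaller than $G$ unless one side is a single vertex. The denominators are positive. By minimality, $G$ has no $2$-edge cut and only trivial $3$-edge cuts. Moreover, $G$ is not the triple edge, whose flow polynomial is $(q-1)(q-2)>0$. So $G$ is simple and cyclically $4$-edge-connected.

As $F(G,\cdot)$ is monic, it has a root larger than $q$. If $q>6$, it also has a root in $(6,q)$, because $F(G,6)>0$ by \cite{Sey}.\hfill$\Box$

\vspace{.3cm}

\noindent{\bf Proof} of Theorem~\ref{theo-Dense}. For a graph $H$ with two distinct terminals $u$ and $v$, set
$$
Z_H\;=\;F(H,q)\;,\qquad N_H\;=\;\frac{F(H+uv,q)}{q-1}\;.
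$$
For integer $q$, consider the nowhere-zero $\ZM_q$-valued edge functions on $H$ that are conserved away from the terminals and have net flow $t$ from $u$ to $v$. By inclusion-exclusion their number is the same for all $t\neq0$. It is thus $Z_H$ for $t=0$ and $N_H$ for each $t\neq0$. Summing over $t$ shows that identifying $u$ and $v$ yields a graph with flow polynomial $Z_H+(q-1)N_H$. If $H_1,\ldots,H_\ell$ are joined at their terminals to form a ring, the same net flow passes through each of them. The ring therefore has the flow polynomial
\begin{equation}
\label{eq-Ring}
\prod_{i=1}^\ell Z_{H_i}\;+\;(q-1)\prod_{i=1}^\ell N_{H_i}\;.
\end{equation}
Both identities extend to real $q$ because they are polynomial.

Fix a non-integer $q_0\in(2,q_*)$. By Theorem~\ref{theo-Negative} there are graphs with $F(H,q_0)<0$. Choose one with the least number of vertices, not necessarily cubic. It has at least two vertices, since a graph with one vertex has the flow polynomial $(q-1)^{|E|}$. Take any two as terminals. Minimality gives $Z_H+(q_0-1)N_H\geq0$ at $q_0$. Hence $Z_H<0<N_H$ on every sufficiently small open interval $I\subset(2,\infty)$ around $q_0$.

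A double edge has $(Z,N)=(q-1,\,q-2)$, and a triple edge has $(Z,N)=(q^2-3q+2,\,q^2-3q+3)$. Let $G_{m,n}$ be a ring of $m$ double edges and $n$ triple edges, perturbed by inserting one copy of $H$. By \eqref{eq-Ring}, its flow polynomial on $I$ is a positive multiple of
\begin{equation}
\label{eq-TwoTerms}
(q-1)\;-\;\frac{|Z_H|}{N_H}\;e^{m\,a(q)-n\,b(q)}\;,
\qquad
a(q)=\log\frac{q-1}{q-2}\;,\quad b(q)=\log\frac{q^2-3q+3}{q^2-3q+2}\;.
\end{equation}
The quotient $b/a$ is positive and real analytic on $(2,\infty)$, and it tends to $0$ as $q\to\infty$. So it is not constant on $I$. Choose $q',q''\in I$ and positive integers $m,n$ with
$$
\frac{b(q')}{a(q')}\;<\;\frac mn\;<\;\frac{b(q'')}{a(q'')}\;.
$$
For large $\ell$, it follows from \eqref{eq-TwoTerms} that $F(G_{\ell m,\ell n},\cdot)$ is negative at $q'$ and positive at $q''$. In particular this graph is bridgeless, and it has a flow root in $I$. As $I$ can be arbitrarily small and $q_0$ was arbitrary, the theorem follows.\hfill$\Box$

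\section{Asymptotics of the $\alpha$- and $\beta$-coefficients}
\label{sec-Asymptotics}

It remains to determine $\Im\Psi$ on the two real half-lines. On the positive one it comes from the zeros of $\Ai$, which lie where the two exponential solutions of the Airy equation have equal modulus.

\begin{proposition}
\label{prop-Plus}
If $q$ is an integer, then $\Im\Psi(s)=0$ for $s>0$. Otherwise there is $K(q)>0$ such that, as $s\to+\infty$,
$$
\Im\Psi(s)\;\sim\;\tfrac12\,K(q)\,\sin(\pi q)\;s^{-\frac{q+3}6}\,\exp\big(-s+a_1(3q^2s)^{\frac13}\big)\;.
$$
\end{proposition}

\noindent{\bf Proof.} Passing above a simple zero from right to left increases the argument of $\Ai$ by $\pi$. Hence $\Ai^q=e^{i\pi qm}|\Ai|^q$ on $(a_{m+1},a_m)$, and for $\tau>0$
$$
\Im\Phi(\tau)\;=\;\sum_{m\geq1}\sin(\pi qm)\int_{a_{m+1}}^{a_m}e^{q\tau\zeta}\,|\Ai(\zeta)|^q\,d\zeta\;.
$$
This vanishes for integer $q$. The terms with $m\geq2$ add up to $\Oo(e^{q\tau a_2})$ as $\tau\to\infty$. By Watson's lemma, the integral for $m=1$ is asymptotic to $\Gamma(q+1)\,|\Ai'(a_1)|^q\,(q\tau)^{-q-1}e^{q\tau a_1}$. Inserting this in \eqref{eq-PsiDef} and using $q\tau=(3q^2s)^{1/3}$ gives the claim.\hfill$\Box$

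\vspace{.2cm}

On the negative half-line, $\Im\Psi$ comes from the term in which one of the $q$ growing solutions is replaced by the decaying one.

\begin{proposition}
\label{prop-Minus}
For every real $q>2$, as $s\to+\infty$,
$$
\Im\Psi(-s)\;\sim\;\frac q2\,\Big(1-\frac2q\Big)^{\frac{q-2}2}\,e^{-4s/\rho(q)}\;.
$$
\end{proposition}

\noindent{\bf Proof.} The point $-s$ corresponds to $\tau=\sigma e^{i\pi/3}$ with $s=\frac q3\sigma^3$. Substitute $\zeta=e^{2\pi i/3}\eta$ in \eqref{eq-PhiDef}. Then $e^{q\tau\zeta}=e^{-q\sigma\eta}$, and the upper half-plane becomes the sector $-\frac{2\pi}3\leq\arg\eta\leq\frac\pi3$. The contour comes in along $\arg\eta=\frac\pi3$ and leaves along $\arg\eta=-\frac{2\pi}3$. Put $\xi=\frac23\eta^{3/2}$ and
$$
\eta_1\;=\;\Big(\frac{q\sigma}{q-2}\Big)^2\;,\qquad
\Cc\;=\;\Big\{\eta\,:\,|\arg\eta|<\frac\pi3\,,\ \Re\eta^{3/2}=\eta_1^{3/2}\Big\}\;,
$$
with $\Cc$ oriented upwards.

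The contour can be moved to $\Cc$, traversed downwards. Indeed, by \eqref{eq-AiBound} the integrand is bounded by $C\exp(-q\sigma\Re\eta+q\Re\xi)$. Between the two contours, $\Re\xi$ is bounded above, so this bound decays exponentially in $|\eta|$ for $\arg\eta\geq-\frac{5\pi}{12}$. For $\arg\eta\leq-\frac{5\pi}{12}$ it decays because $\Re\xi\leq-c|\eta|^{3/2}$.

Consider the region where $|\arg\eta|<\frac\pi3$ and $\Re\xi$ exceeds a large constant. It contains $\Cc$ for large $\sigma$. By \eqref{eq-AiAsymp} and \eqref{eq-BiAsymp}, $\Bi$ has no zero there and $|\Ai/\Bi|<1$. By \eqref{eq-Connection},
$$
\Ai\big(e^{2\pi i/3}\eta\big)^q\;=\;2^{-q}\,e^{-i\pi q/6}\,\Bi(\eta)^q\,\Big(1+i\,\frac{\Ai(\eta)}{\Bi(\eta)}\Big)^q\;,
$$
where $\Bi^q$ is positive on the real axis and the last power is the principal one. The branches on the two sides agree, as is seen from \eqref{eq-AiAsymp} for large real $\eta$. The phases combine to $e^{i\pi(q-1)/6}e^{2\pi i/3}e^{-i\pi q/6}=i$. Taking the orientation into account,
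\begin{equation}
\label{eq-PsiMinus}
\Psi(-s)\;=\;q^{\frac12}\,(4\pi\sigma)^{\frac{q-1}2}\,2^{-q}\,e^{s}\;\frac1i\int_\Cc e^{-q\sigma\eta}\,\Bi(\eta)^q\,\Big(1+i\,\frac{\Ai(\eta)}{\Bi(\eta)}\Big)^q\,d\eta\;.
\end{equation}
The curve $\Cc$ is symmetric under complex conjugation. Thus $\frac1i\int_\Cc e^{-q\sigma\eta}\Bi(\eta)^qd\eta$ is real and can be subtracted without changing the imaginary part. On $\Cc$, the value $\Re\xi$ is constant and tends to infinity with $\sigma$. Hence, uniformly on $\Cc$,
$$
\Bi^q\,\Big(\Big(1+i\,\frac\Ai\Bi\Big)^q-1\Big)\;=\;i\,\frac q2\,\pi^{-\frac q2}\,\eta^{-\frac q4}\,e^{(q-2)\xi}\,\big(1+o(1)\big)\;.
$$
Now set $\eta=\eta_1z$ and $\Lambda=\frac13q\sigma\eta_1=\frac{q^2s}{(q-2)^2}$. The exponent becomes
$$
-q\sigma\eta+(q-2)\xi\;=\;\Lambda\,\big(2z^{3/2}-3z\big)\;,
$$
and $z$ runs over a fixed curve on which $\Re(2z^{3/2}-3z)=2-3\Re z$. With $\theta=\arg z$, one has $\Re z=\cos\theta\,(\cos\frac{3\theta}2)^{-2/3}$ on this curve. This is larger than $1$ for $\theta\neq0$ by strict concavity of $\log\cos$, it equals $1+\frac14\theta^2+\Oo(\theta^4)$, and it is at least $\frac12|z|$. Furthermore $2z^{3/2}-3z=-1+\frac34(z-1)^2+\Oo(|z-1|^3)$. Laplace's method therefore gives
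$$
\frac1i\int z^{-\frac q4}\,e^{\Lambda(2z^{3/2}-3z)}\,\big(1+o(1)\big)\,dz\;\sim\;\sqrt{\frac{4\pi}{3\Lambda}}\;e^{-\Lambda}\;.
$$
The uniform error $o(1)$ is harmless because the integral of the modulus is also $\Oo(\Lambda^{-1/2}e^{-\Lambda})$. Inserting this in \eqref{eq-PsiMinus},
$$
\Im\Psi(-s)\;\sim\;q^{\frac12}\,(4\pi\sigma)^{\frac{q-1}2}\,2^{-q}\;\frac q2\,\pi^{-\frac q2}\,\eta_1^{1-\frac q4}\,\sqrt{\frac{4\pi}{q\sigma\eta_1}}\;e^{s-\Lambda}
\;=\;\frac q2\,\Big(\frac{q-2}q\Big)^{\frac{q-2}2}e^{s-\Lambda}\;.
$$
Finally $\Lambda-s=4s/\rho(q)$.\hfill$\Box$

\vspace{.2cm}

An elementary lemma converts these results into asymptotics in $k$.

\begin{lemma}
\label{lem-Gamma}
Let $h$ be continuous on $(0,\infty)$ and integrable near $0$. Suppose that $h(s)\sim h_0(s)=s^{-\gamma}\exp(-\lambda s^{1/3})$ as $s\to\infty$, for some $\gamma,\lambda\geq0$. Then, as $k\to\infty$,
$$
\frac1{\Gamma(k)}\int_0^\infty s^{k-1}e^{-s}\,h(s)\,ds\;\sim\;h_0(k)\;.
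$$
\end{lemma}

\noindent{\bf Proof.} A bounded interval $(0,s_0]$ contributes $\Oo(s_0^k/\Gamma(k))$, which is negligible. It thus suffices to show $\EM[h_0(W_k)]/h_0(k)\to1$ for a random variable $W_k$ with density $s^{k-1}e^{-s}/\Gamma(k)$. One has $|s^{1/3}-k^{1/3}|\leq k^{-2/3}|s-k|$, and $W_k$ has mean and variance $k$. So $h_0(W_k)/h_0(k)\to1$ in probability. This ratio is at most $(W_k/k)^{-\gamma}\exp(\lambda k^{-2/3}|W_k-k|)$. It is bounded in $L^2$ for large $k$ by the Cauchy--Schwarz inequality, because
$$
\EM\big[(W_k/k)^{-4\gamma}\big]=\frac{k^{4\gamma}\,\Gamma(k-4\gamma)}{\Gamma(k)}\to1\;,\qquad
\EM\big[e^{\mu(W_k-k)}\big]=\frac{e^{-\mu k}}{(1-\mu)^k}\to1
$$
for $\mu=\pm4\lambda k^{-2/3}$. Hence the expectations converge.\hfill$\Box$

\vspace{.3cm}

\noindent{\bf Proof} of Theorem~\ref{theo-Widom}. The identity \eqref{eq-Widom} is Proposition~\ref{prop-Dispersion}. Recall that $n_k\sim\frac12\Gamma(k)$. Items (i) and (ii) follow from \eqref{eq-AlphaBeta}, Proposition~\ref{prop-Plus} and Lemma~\ref{lem-Gamma}. For (iii), rescale $s$ by $4/\rho(q)$ in the second integral of \eqref{eq-AlphaBeta}, and apply Proposition~\ref{prop-Minus} and Lemma~\ref{lem-Gamma} with $\gamma=\lambda=0$.\hfill$\Box$

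\appendix

\section{Facts on Airy functions}
\label{sec-Airy}

The following can be found in \cite[Sections 9.2, 9.7, 9.9 and 9.10]{DLMF}. All zeros of $\Ai$ are simple, real and negative. They are denoted by $a_1>a_2>\ldots$, and $\Ai$ is positive on $(a_1,\infty)$. With $\xi=\frac23\zeta^{3/2}$ and any $\delta>0$,
\begin{equation}
\label{eq-AiAsymp}
\Ai(\zeta)\;=\;\frac{e^{-\xi}}{2\sqrt\pi\,\zeta^{1/4}}\;S(\xi)\;,\qquad
S(\xi)\;\sim\;\sum_{k\geq0}(-1)^k\,u_k\,\xi^{-k}\;,
\end{equation}
as $|\zeta|\to\infty$, uniformly for $|\arg\zeta|\leq\pi-\delta$. Here $u_0=1$ and
\begin{equation}
\label{eq-uk}
u_k\;=\;\frac{(2k+1)(2k+3)\cdots(6k-1)}{216^k\,k!}\;=\;\frac{\Gamma(k+\frac16)\,\Gamma(k+\frac56)}{2\pi\,2^k\,k!}\;\sim\;\frac{\Gamma(k)}{2\pi\,2^k}\;.
\end{equation}
For large $|\zeta|$ in this sector, the branch $\Ai^q$ of Section~\ref{sec-Integer} equals $(4\pi)^{-q/2}\zeta^{-q/4}e^{-q\xi}S(\xi)^q$ with principal powers, since both agree on the positive axis. Moreover,
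\begin{equation}
\label{eq-Laplace}
\int_\RM e^{w\zeta}\,\Ai(\zeta)\,d\zeta\;=\;e^{w^3/3}\;,\qquad\Re w>0\;,
\end{equation}
and
\begin{equation}
\label{eq-Connection}
\Bi(\eta)\pm i\,\Ai(\eta)\;=\;2\,e^{\pm i\pi/6}\,\Ai\big(e^{\pm2\pi i/3}\eta\big)\;.
\end{equation}

Two consequences are used above. The first is
\begin{equation}
\label{eq-AiBound}
|\Ai(\zeta)|\;\leq\;C\,e^{-\Re\xi}\;,\qquad0\leq\arg\zeta\leq\pi\;.
\end{equation}
For $\arg\zeta\leq\frac{2\pi}3$ this follows from \eqref{eq-AiAsymp}. Otherwise $\Re\xi\leq0$. Then \eqref{eq-Connection} expresses $\Ai(\zeta)$ through $\Ai(e^{\pm2\pi i/3}\zeta)$, and these two values are $\Oo(e^{\mp\Re\xi})$ by \eqref{eq-AiAsymp}. The second consequence is that, with $\xi=\frac23\eta^{3/2}$,
\begin{equation}
\label{eq-BiAsymp}
\Bi(\eta)\;=\;\frac{e^\xi}{\sqrt\pi\,\eta^{1/4}}\,\Big(1+\Oo(|\xi|^{-1})+\Oo(e^{-2\Re\xi})\Big)\;,\qquad|\arg\eta|\leq\frac\pi3\;,\quad|\eta|\to\infty\;.
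\end{equation}
This follows from \eqref{eq-AiAsymp} and \eqref{eq-Connection}, using the upper sign for $\arg\eta\leq0$ and the lower sign for $\arg\eta\geq0$.

\begin{thebibliography}{99}

\bibitem{BW} C.~M.~Bender, T.~T.~Wu, {\sl Anharmonic oscillator. II. A study of perturbation theory in large order}, Phys. Rev. D {\bf 7}, 1620--1636 (1973).

\bibitem{BKW} S.~Beraha, J.~Kahane, N.~J.~Weiss, {\sl Limits of zeros of recursively defined families of polynomials}, in: Studies in Foundations and Combinatorics, 213--232 (Academic Press, 1978).

\bibitem{BL} G.~D.~Birkhoff, D.~C.~Lewis, {\sl Chromatic polynomials}, Trans. Amer. Math. Soc. {\bf 60}, 355--451 (1946).

\bibitem{Fis} R.~A.~Fisher, {\sl The moments of the distribution for normal samples of measures of departure from normality}, Proc. Roy. Soc. London A {\bf 130}, 16--28 (1930).

\bibitem{FSS} P.~Flajolet, B.~Salvy, G.~Schaeffer, {\sl Airy phenomena and analytic combinatorics of connected graphs}, Electron. J. Combin. {\bf 11}, R34 (2004).

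\bibitem{HPR} G.~Haggard, D.~J.~Pearce, G.~Royle, {\sl Computing Tutte polynomials}, ACM Trans. Math. Software {\bf 37}, Article 24 (2010).

\bibitem{HRW} A.~Houghton, J.~S.~Reeve, D.~J.~Wallace, {\sl High-order behavior in $\phi^3$ field theories and the percolation problem}, Phys. Rev. B {\bf 17}, 2956--2964 (1978).

\bibitem{Jac} B.~Jackson, {\sl Zeros of chromatic and flow polynomials of graphs}, J. Geom. {\bf 76}, 95--109 (2003).

\bibitem{JS1} J.~L.~Jacobsen, J.~Salas, {\sl Is the five-flow conjecture almost false?}, J. Combin. Theory B {\bf 103}, 532--565 (2013).

\bibitem{JS2} J.~L.~Jacobsen, J.~Salas, {\sl A generalized Beraha conjecture for non-planar graphs}, Nucl. Phys. B {\bf 875}, 678--718 (2013).

\bibitem{KS} L.~Koekenbier, H.~Schulz-Baldes, {\sl Local perturbations of block Toeplitz matrices}, arXiv:2506.12757 (2025).

\bibitem{Mac} R.~Mactabi, {\sl Planar disk filters and real chromatic roots at Beraha numbers}, arXiv:2610.23989 (2026).

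\bibitem{DLMF} {\sl NIST Digital Library of Mathematical Functions}, Chapter 9: Airy and related functions.

\bibitem{OP} S.~Ok, T.~J.~Perrett, {\sl Density of real zeros of the Tutte polynomial}, Combin. Probab. Comput. {\bf 27}, 398--410 (2018).

\bibitem{PT} T.~J.~Perrett, C.~Thomassen, {\sl Density of chromatic roots in minor-closed graph families}, Combin. Probab. Comput. {\bf 27}, 988--998 (2018).

\bibitem{Roy} G.~F.~Royle, {\sl Planar triangulations with real chromatic roots arbitrarily close to four}, Ann. Comb. {\bf 12}, 195--210 (2008).

\bibitem{Sey} P.~D.~Seymour, {\sl Nowhere-zero $6$-flows}, J. Combin. Theory B {\bf 30}, 130--135 (1981).

\bibitem{Tho} C.~Thomassen, {\sl The zero-free intervals for chromatic polynomials of graphs}, Combin. Probab. Comput. {\bf 6}, 497--506 (1997).

\bibitem{Wid} H.~Widom, {\sl Asymptotic behavior of block Toeplitz matrices and determinants}, Adv. Math. {\bf 13}, 284--322 (1974).

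\bibitem{ZW} R.~K.~P.~Zia, D.~J.~Wallace, {\sl Critical behaviour of the continuous $n$-component Potts model}, J. Phys. A {\bf 8}, 1495--1507 (1975).

\end{thebibliography}

\end{document}
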